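\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\Ta}{\Theta}
\newcommand{\ka}{\kappa}
\newcommand{\0}{\emptyset}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Non-degenerate laminations of arbitrary degree]
{Non-degenerate laminations of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every degree $d$, which critical portraits are compatible
with a non-degenerate invariant lamination. The criterion is a combinatorial
test on kneading sequences which stops after finitely many moves. The
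portraits with no such lamination form a set of Hausdorff dimension
$\log((d-1)!)/\log d$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In Thurston's approach to polynomial dynamics \cite{thu}, a Julia set is
studied through an equivalence relation on the circle
$\T=\mathbb{R}/\mathbb{Z}$. Suppose that a polynomial of degree $d\ge 2$ has a
connected and locally connected Julia set, and identify two angles when their
external rays land together. The quotient of $\T$ is homeomorphic to the Julia
set, and the map induced by $\si(x)=dx$ is conjugate to the polynomial on it.
Kiwi \cite{kiwi04} attached such relations to a much larger class of
polynomials. Their basic properties can be stated without reference to any
polynomial.

We regard $\T$ as the boundary of the unit disk. The open arc from $s$ to $t$
in the positive direction is $(s,t)$, with $(s,s)=\T\setminus\{s\}$. The
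\emph{holes} of a non-empty closed set $X\subset\T$ are the components of
$\T\setminus X$. Closed sets with disjoint convex hulls are \emph{unlinked}.

\begin{dfn}\label{d-lam}
A \emph{lamination} is an equivalence relation on $\T$ whose graph is closed
and whose classes are pairwise unlinked. It is \emph{degenerate} if it has only
one class. It is \emph{invariant} if, for each class $g$, the set $\si(g)$ is a
class and $(\si(s),\si(t))$ is a hole of $\si(g)$ whenever $(s,t)$ is a hole
of $g$.
\end{dfn}

As in \cite{bcmo,bco}, classes may be infinite. A class containing an arc is
eventually mapped onto $\T$, so the classes of a non-degenerate invariant
lamination are nowhere dense. The condition on holes is the usual one; for
$d=2$ it holds automatically \cite[Lemma 2.1]{bcmo}.

\begin{dfn}\label{d-por}
A \emph{critical portrait} is a family $\Ta=\{\Ta_1,\dots,\Ta_m\}$ of pairwise
unlinked subsets of $\T$, called \emph{critical sets}, such that
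$|\Ta_j|\ge2$, each $\si(\Ta_j)$ is a single point $v_j$, and
$\sum_j(|\Ta_j|-1)=d-1$. The points $v_j$ are the \emph{critical values}. A
lamination is \emph{compatible} with $\Ta$ if each $\Ta_j$ lies in one class.
We call $\Ta$ \emph{degenerate} if the only invariant lamination compatible
with it is the degenerate one.
\end{dfn}

\noindent\textbf{Main Problem.} \emph{Which critical portraits of degree $d$
are degenerate, and how large is the set of such portraits?}

\smallskip

For $d=2$ a critical portrait is a diameter, and the problem was solved by
Blokh, Childers, Mayer and Oversteegen \cite{bcmo}. The degenerate diameters
are those which have a periodic endpoint and become basic rotational after
finitely many rotational renormalizations. In particular, they form a countable
set.

In higher degrees sufficient conditions for non-degeneracy are known. Portraits
with aperiodic kneading are non-degenerate by Kiwi \cite{kiwi05}. More
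generally, a portrait containing no periodic angle is compatible with an
invariant lamination with finite classes; see Blokh, Mimbs, Oversteegen and
Valkenburg \cite{bmov} and Blokh, Oversteegen and Timorin \cite{bot}. The paper
\cite{bot} attaches a root lamination to every portrait. However, a critical
set with a periodic angle is then placed in a Fatou gap rather than in a class,
so this does not decide the Main Problem. Calegari and Loukidou
\cite[Section 7]{cl} also point out that the relation generated by a portrait
may have a single class. We know of no earlier criterion covering all portraits
of any degree $d\ge3$.

Our answer is stated in terms of the \emph{kneading sequences}
$\ka_1,\dots,\ka_m$. These are the itineraries of the critical values with
respect to the $d$ parts into which $\Ta$ divides the circle. We say that $\Ta$
is of \emph{Siegel type} if, for some $j$, the angle $v_j$ is irrational while
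$\ka_j$ is eventually periodic. Starting from the periodic kneading sequences,
we build periodic sequences of \emph{sets} of letters by two moves. One move
merges overlapping sequences. The other adds the letters adjacent to $\Ta_j$
when $\ka_j$ fits into a sequence already built. The process stops after
finitely many moves, and $\Ta$ is \emph{collapsible} if it ends with all
letters in all positions (see Definition~\ref{d-col}).

\begin{mainthm}
Let $d\ge2$.
\begin{enumerate}
\item A critical portrait of degree $d$ is degenerate if and only if it is
collapsible and not of Siegel type.
\item A critical portrait with rational angles is degenerate if and only if its
core entropy is zero.
\item The set of degenerate critical portraits of degree $d$ has Hausdorff
dimension $\log((d-1)!)/\log d$.
\end{enumerate}
\end{mainthm}

By (3), countability of the degenerate set is special to $d=2$. For $d\ge3$
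there are uncountably many degenerate portraits with irrational critical
values, so they cannot be described by patterns of periodic orbits alone.

In Section~\ref{invlam} we express invariance and compatibility by one rule
involving $d$ monotone circle maps. In Section~\ref{finest} we describe the
finest invariant lamination compatible with an arbitrary portrait and deduce
(2). Section~\ref{test} contains the test and the proof of (1). There we also
show that a non-crossing family of critical chords which does not fill out a
portrait is always compatible with a non-degenerate invariant lamination. Part
(3) is proved in Section~\ref{dim}.

Several of the tools come from earlier work. The splitting of a chord into
pairs of points in \eqref{split} is the step of Thurston's entropy algorithm
\cite{gao,gt}. The countability condition in Section~\ref{finest} is a symbolic
relative of the $\omega$-continua of \cite{bcmo}. Part (2) is close to the
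theorem of Luo and Park \cite{lp} that a postcritically finite polynomial has
zero core entropy exactly when its Hubbard tree meets the Julia set in a
countable set, and it uses the same fact about graphs. A Siegel alternative
also appears in the criterion of \cite{bco} for a Julia set to have a
non-degenerate locally connected model. Quotients of the shift defined by a
kneading sequence were studied by Penrose \cite{pen}, Bandt and Keller
\cite{bk}, and Baldwin \cite{bal}.

\section{Invariant Laminations}\label{invlam}

\subsection{Fundamental Properties}
Fix a critical portrait $\Ta$. Removing the convex hulls of the sets $\Ta_j$
from the open disk one at a time, we obtain $1+\sum(|\Ta_j|-1)=d$ regions. The
closure of a region meets $\T$ in a finite union of non-degenerate closed arcs,
which we call a \emph{sector}. Label the sectors $L_i$ by the \emph{letters}
$i\in\A=\{0,\dots,d-1\}$.

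The endpoints of a hole of $L_i$ lie in one critical set. Hence the length of
each sector is a positive multiple of $1/d$, and so equals $1/d$. Let
$\pi_i:\T\to\T$ be the continuous map which equals $\si$ on $L_i$ and is
constant on each hole of $L_i$. It is monotone of degree one, and its
non-trivial fibers are the closures of the holes of $L_i$. In particular
$\si(L_i)=\T$, and two distinct points of $L_i$ with the same image lie in one
critical set. Also, the $\pi_i$-preimage of an open arc $(\alpha,\beta)$ is an
open arc $(s,t)$ with $s,t\in L_i$, $\si(s)=\alpha$ and $\si(t)=\beta$.

Put $E_j=\{i: L_i\cap\Ta_j\ne\0\}$, so that $|E_j|=|\Ta_j|$. Joining $L_i$ to
$\Ta_j$ whenever $i\in E_j$, we get a tree $T$ whose vertices are the sectors
and the critical sets. For letters $i,i'$, let $[i,i']$ be the set of indices
$j$ such that $\Ta_j$ lies on the path in $T$ from $L_i$ to $L_{i'}$. Then
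\begin{equation}\label{path}
[i,i'']\subset[i,i']\cup[i',i''].
\end{equation}

Let $x\in L_i$ and $y\in L_{i'}$, and let
$L_{i_0},\Ta_{j_1},L_{i_1},\dots,\Ta_{j_r},L_{i_r}$ be the path from $L_i$ to
$L_{i'}$. Put $z_0=\si(x)$, $z_{r+1}=\si(y)$, and $z_l=v_{j_l}$ for
$1\le l\le r$. If $k\ne i$, then $\pi_k$ sends all of $L_i$ to $v_j$, where
$\Ta_j$ is the first critical set on the path from $L_k$ to $L_i$. Therefore
\begin{equation}\label{split}
\begin{aligned}
(\pi_{i_l}(x),\pi_{i_l}(y))&=(z_l,z_{l+1})&&\text{for }0\le l\le r,\\
\pi_k(x)&=\pi_k(y)&&\text{for all other letters }k.
\end{aligned}
\end{equation}
So the following two conditions on an equivalence relation $\sim$ on $\T$ are
equivalent.
\begin{itemize}
\item[(R)] $x\sim y$ if and only if $\pi_i(x)\sim\pi_i(y)$ for all $i\in\A$.
\item[(R$'$)] For $x\in L_i$ and $y\in L_{i'}$, we have $x\sim y$ if and only
if $\si(x)\sim\si(y)$ and $\si(x)\sim v_j$ for all $j\in[i,i']$.
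\end{itemize}
Call an equivalence relation \emph{admissible} if it is closed and satisfies
these conditions.

\begin{lem}\label{l-adm}
A lamination is invariant and compatible with $\Ta$ if and only if it is
admissible.
\end{lem}

\begin{proof}
Let $\sim$ be invariant and compatible, and let $x\in L_i$, $y\in L_{i'}$.
Denote the class of $x$ by $g$. Suppose that $x\sim y$. For $j\in[i,i']$ the
chord $\overline{xy}$ meets the convex hull of $\Ta_j$, so $\Ta_j\subset g$.
This gives the ``only if'' part of (R$'$).

Put $g'=g\cap L_i$. By compatibility, $g'=L_i\cap\si^{-1}(\si(g'))$. If $g$
meets a hole of $L_i$, then, as above, it contains the endpoints of that hole.
Hence $\pi_i(g)=\si(g')$. Let $(\alpha,\beta)$ be a hole of $\si(g')$. By the
last two equalities its $\pi_i$-preimage has endpoints in $g$ and is disjoint
from $g$, so it is a hole of $g$. By invariance, $(\alpha,\beta)$ is a hole of
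$\si(g)$. Thus $\si(g')=\si(g)$, and so two points of one sector with
equivalent images are equivalent. Applying this in each sector on the path from
$L_i$ to $L_{i'}$ gives the ``if'' part of (R$'$).

Conversely, let $\sim$ be an admissible lamination. Compatibility is immediate
from (R$'$). Let $g$ be a class, and let $h$ be the class containing $\si(g)$.
If $g$ meets $L_i$, then (R$'$) and (R) give
\[
g\cap L_i=L_i\cap\si^{-1}(h),\qquad \pi_i(g)\subset h .
\]
In particular $\si(g)=h$. Given a hole $(s,t)$ of $g$, choose $i$ and a small
$\varepsilon>0$ with $[s,s+\varepsilon]\subset L_i$. The image of
$(s,s+\varepsilon)$ lies in a hole $(\alpha,\beta)$ of $h$. By the displayed
formulas, the $\pi_i$-preimage of this hole is a hole of $g$, and so it is
$(s,t)$. Hence $(\si(s),\si(t))=(\alpha,\beta)$.
\end{proof}

\subsection{Kneadings}
Let $\Si=\A^{\N}$ be the space of sequences $a=a_0a_1\dots$, and let $\tau$ be
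the shift. The word $a_0\dots a_{n-1}$ is denoted by $a|n$. For a word $w$ of
length $n$ and for $a\in\Si$, put
\begin{gather*}
\pi_w=\pi_{w_{n-1}}\circ\dots\circ\pi_{w_0},\\
C(w)=\{x:\si^k(x)\in L_{w_k}\text{ for }0\le k<n\},\qquad
C(a)=\bigcap_nC(a|n).
\end{gather*}
The map $\pi_w$ equals $\si^n$ on $C(w)$ and is locally constant off $C(w)$. If
$x\in C(a)$, we call $a$ an \emph{itinerary} of $x$. Such pairs $(x,a)$ form a
closed subset of $\T\times\Si$. Every $C(a)$ is non-empty because
$\si(L_i)=\T$.

The \emph{right itinerary} $\iota^+(x)$ records, for each $n$, the sector which
contains a small arc starting at $\si^n(x)$. The \emph{left itinerary}
$\iota^-(x)$ uses arcs ending at $\si^n(x)$. The \emph{kneading sequences} of
$\Ta$ are $\ka_j=\iota^+(v_j)$.

\begin{lem}\label{l-cyl}
If $w$ has length $n\ge1$, then $C(w)$ has total length $d^{-n}$ and at most
$dn$ components.
\end{lem}

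\begin{proof}
We have $C(iw)=L_i\cap\pi_i^{-1}(C(w))$, so each new letter divides the length
by $d$. The set $\pi_i^{-1}(C(w))$ has as many components as $C(w)$. Each of
the at most $d-1$ holes of $L_i$ is contained in this set or disjoint from it,
and deleting it adds at most one component. This gives the bound
$1+n(d-1)\le dn$.
\end{proof}

As in the theory of rotational sets \cite{bs}, we use the rotation number
$\rho$ of a continuous monotone circle map $f$ of degree one. If $\rho$ is
rational, then $f$ has a periodic point and all orbits of some iterate of $f$
converge. If $\rho$ is irrational, then $f$ has no periodic points and
$\psi\circ f=\psi+\rho$ for some continuous monotone map $\psi$ of degree one.

Call a non-empty word $u$ a \emph{Siegel word} if $\pi_u$ has irrational
rotation number. A \emph{Siegel sequence} is a sequence $wu^\infty$, where $w$
is any word and $u$ is a Siegel word. Below, ``countable'' means ``at most
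countable''.

We also need Kiwi's bound on wandering polygons \cite{kiwi02}: \emph{if
$P\subset\T$ is finite, the sets $\si^n(P)$, $n\ge0$, are pairwise unlinked,
and $\si$ is injective and preserves cyclic order on each of them, then
$|P|\le d$.}

\begin{lem}\label{l-sie}
The following claims hold.
\begin{enumerate}
\item If a non-empty word $u$ is not a Siegel word, then $C(u^\infty)$ consists
of rational angles.
\item $\Ta$ is of Siegel type if and only if there is a Siegel word.
\item If $a$ is not a Siegel sequence, then $C(a)$ is countable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $x\in C(u^\infty)$ we have $\pi_u^n(x)=\si^{n|u|}(x)$. So the orbit of
$x$ under some iterate of $\si$ converges. Since $\si$ is expanding, that orbit
is eventually constant, and $x$ is rational.

(2) If $\Ta$ is of Siegel type, then some $C(u^\infty)$ contains an irrational
angle, and $u$ is a Siegel word by (1). Conversely, let $u$ be a Siegel word
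and $a=u^\infty$. Put $x_0=v_1$ and $x_{n+1}=\pi_{a_n}(x_n)$. As $\pi_u$ has no
periodic points, this sequence takes each value at most $|u|$ times. So there
is a last $n$ for which $x_n$ is a critical value, say $v_j$. For $k\ge n$ the
point $x_{k+1}$ is not a critical value, whence $x_k\in L_{a_k}$ and
$x_{k+1}=\si(x_k)$. Thus $v_j$ has an infinite orbit, so it is irrational, and
it has the periodic itinerary $\tau^n(a)$. Its orbit visits the critical sets
only finitely many times, so $\ka_j$ eventually agrees with $\tau^n(a)$.

(3) If $a$ is eventually periodic, use (1). Suppose that it is not, and that
$C(a)$ is uncountable. Choose a set $P\subset C(a)$ of $d+1$ points whose
orbits avoid the critical sets. Each $P_n=\si^n(P)$ lies in the interior of
$L_{a_n}$, where $\si$ is injective and preserves cyclic order. Given
$n\ne n'$, take the least $k$ with $a_{n+k}\ne a_{n'+k}$. The sets $P_{n+k}$
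and $P_{n'+k}$ are unlinked. They are the images of $P_n$ and $P_{n'}$ under
the same monotone map $\pi_{a_n\dots a_{n+k-1}}$, so $P_n$ and $P_{n'}$ are
unlinked too. This contradicts Kiwi's bound.
\end{proof}

\begin{lem}\label{l-one}
If $\sim$ is admissible and $C(a)$ is countable, then $C(a)$ lies in one
$\sim$-class.
\end{lem}

\begin{proof}
Let $q:\T\to J=\T/{\sim}$ be the quotient map; $J$ is a metrizable continuum.
By (R$'$), the formula $\varphi_i(q(\si(x)))=q(x)$, $x\in L_i$, defines a map
$\varphi_i:J\to J$. It is continuous because $q\circ\si:L_i\to J$ is a quotient
map. Since $q(C(iw))=\varphi_i(q(C(w)))$, all the sets $q(C(w))$ are continua.
By compactness, $q(C(a))$ is the nested intersection of the continua
$q(C(a|n))$. So it is a countable continuum, that is, a point.
\end{proof}

\section{The Finest Lamination}\label{finest}

\subsection{Fundamental Construction}
For $x,y\in\T$ put
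\[
W(x,y)=\{a\in\Si:\ \pi_{a|n}(x)\ne\pi_{a|n}(y)\text{ for all }n\ge0\}.
\]
One may think of $W(x,y)$ as the set of itineraries met along the chord from
$x$ to $y$. Note that an equality $\pi_{a|n}(x)=\pi_{a|n}(y)$ persists for all
larger $n$.

\begin{lem}\label{l-W}
The sets $W(x,y)$ have the following properties.
\begin{enumerate}
\item $ia\in W(x,y)$ if and only if $a\in W(\pi_i(x),\pi_i(y))$.
\item $W(x,z)\subset W(x,y)\cup W(y,z)$. If the chords $\overline{xy}$ and
$\overline{x'y'}$ cross, then $W(x,x')\subset W(x,y)\cup W(x',y')$.
\item If $x,y\in C(a)$, then $W(x,y)\subset\{a\}$.
\item If $x_k\to x$ and $y_k\to y$, then
\[
W(x,y)\subset\{\iota^\pm(x),\iota^\pm(y)\}\cup\bigcup_kW(x_k,y_k).
\]
\item If $a$ is a Siegel sequence, then $\{(x,y):a\notin W(x,y)\}$ is a closed
proper subset of $\T\times\T$.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (1) and the first part of (2) follow from the definition. If a monotone
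map identifies the endpoints of each of two crossing chords, then it identifies
all four points; this completes (2). Claim (3) holds because $\pi_k$ is
constant on $L_i$ for $k\ne i$.

(4) Let $a\in W(x,y)$ differ from the four one-sided itineraries. For large $n$
the set $C(a|n)$ misses punctured neighborhoods of $x$ and of $y$. Then
$\pi_{a|n}$ is constant near $x$ and near $y$, so $a\in W(x_k,y_k)$ for large
$k$.

(5) Let $a=wu^\infty$ and $\psi\circ\pi_u=\psi+\rho$ with $\rho$ irrational. It
suffices to show that
\[
a\notin W(x,y)\iff\psi(\pi_w(x))=\psi(\pi_w(y)).
\]
Points identified by an iterate of $\pi_u$ have the same $\psi$-image, which
gives one implication. For the other, fix $t\in\T$ and put
$F_n=\psi^{-1}(t+n\rho)$. These are pairwise disjoint arcs or points, and
$\pi_u(F_n)\subset F_{n+1}$. The map $\psi=\psi\circ\pi_u-\rho$ is constant on
each of the finitely many holes of $C(u)$. So for all large $n$ we have
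$F_n\subset C(u)$, and $F_{n+1}$ is at least $d^{|u|}$ times as long as $F_n$.
Hence $F_n$ is a point for large $n$, and an iterate of $\pi_u$ collapses
$F_0$.
\end{proof}

\begin{dfn}
Write $x\asymp y$ if $W(x,y)$ is countable. Write $x\sim_\Ta y$ if $W(x,y)$ is
countable and contains no Siegel sequence.
\end{dfn}

By Lemma~\ref{l-W}(2), both are equivalence relations in which chords from
different classes do not cross. They are closed by (4) and (5), and they
satisfy (R) by (1). By Lemma~\ref{l-adm}, both are invariant laminations
compatible with $\Ta$. The next lemma compares them with other admissible
relations.

\begin{lem}\label{l-iso}
Let $\sim$ be admissible. If $x\asymp y$ and $x\not\sim y$, then there are a
word $w$ and a sequence $a$ such that $wa\in W(x,y)$ and $C(a)$ does not lie in
one $\sim$-class.
\end{lem}

\begin{proof}
Let $V\subset W(x,y)$ be the closed set of sequences $b$ such that
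$\pi_{b|n}(x)\not\sim\pi_{b|n}(y)$ for all $n$. By (R), every word $w$ with
$\pi_w(x)\not\sim\pi_w(y)$ is the beginning of a sequence in $V$. So $V$ is a
non-empty countable compact set and has an isolated point. Write this point as
$wa$, where no other element of $V$ begins with $w$.

Put $x_n=\pi_{a|n}(\pi_w(x))$ and $y_n=\pi_{a|n}(\pi_w(y))$. Then $a_n$ is the
only letter $i$ with $\pi_i(x_n)\not\sim\pi_i(y_n)$. Apply \eqref{split} to
$x_n,y_n$. For some $l$ we get $a_n=i_l$ and $z_0\sim\dots\sim z_l=x_{n+1}$. By
(R$'$), any point of $L_{a_n}$ whose $\si$-image is equivalent to $x_{n+1}$ is
itself equivalent to $x_n$. Pulling $x_n$ back through
$L_{a_{n-1}},\dots,L_{a_0}$, we see that the class of $x_0$ meets $C(a|n)$.
This holds for all $n$, so this class meets $C(a)$. The same is true for the
class of $y_0$, and $x_0\not\sim y_0$.
\end{proof}

\begin{thm}\label{t-fin}
The relation $\sim_\Ta$ is the finest invariant lamination compatible with
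$\Ta$. The portrait $\Ta$ is degenerate if and only if it is not of Siegel type
and $\asymp$ has only one class.
\end{thm}

\begin{proof}
Let $\sim$ be an invariant lamination compatible with $\Ta$; it is admissible
by Lemma~\ref{l-adm}. Suppose that $x\sim_\Ta y$ and $x\not\sim y$, and take
$w$ and $a$ from Lemma~\ref{l-iso}. By Lemmas~\ref{l-one} and \ref{l-sie}(3),
$a$ is a Siegel sequence. Then so is $wa\in W(x,y)$, a contradiction.

If $\Ta$ is of Siegel type, then $\sim_\Ta$ is non-degenerate by
Lemmas~\ref{l-sie}(2) and \ref{l-W}(5). Otherwise there are no Siegel
sequences, and $\sim_\Ta$ coincides with $\asymp$.
\end{proof}

\subsection{Rational Portraits}
Suppose that all angles of $\Ta$ are rational. The union $P$ of the forward
orbits of the critical values is finite, and $\pi_i(P)\subset P$ for all $i$.
Let $\Gamma$ be the directed graph whose vertices are the two-point subsets of
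$P$, with an edge labelled $i$ from $\{x,y\}$ to $\{\pi_i(x),\pi_i(y)\}$
whenever $\pi_i(x)\ne\pi_i(y)$. By \eqref{split}, its adjacency matrix is the
matrix of Thurston's algorithm \cite{gao,gt}, with pairs of equal points
discarded. The \emph{core entropy} of $\Ta$ is $h(\Ta)=\log\max(1,\lambda)$,
where $\lambda$ is the spectral radius of this matrix ($\lambda=0$ if $\Gamma$
is empty).

\begin{thm}\label{t-ent}
A portrait $\Ta$ with rational angles is degenerate if and only if $h(\Ta)=0$.
\end{thm}

\begin{proof}
For a finite directed graph, $\lambda\le1$ if and only if distinct simple
cycles are disjoint, and this holds if and only if there are only countably
many infinite paths (see, e.g., \cite[Section 2]{lp}). The labels identify the
infinite paths starting at $\{x,y\}$ with the elements of $W(x,y)$. So
$h(\Ta)=0$ if and only if $P$ lies in one $\asymp$-class $g$. In that case
(R$'$), applied with $y\in P$, shows that $\si^{-1}(g)\subset g$. Then $g$ is
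dense and closed, so $g=\T$. As $\Ta$ is not of Siegel type,
Theorem~\ref{t-fin} completes the proof.
\end{proof}

\section{Collapsing of Kneadings}\label{test}

We now decide, for an arbitrary portrait, whether $\asymp$ has only one class.
The answer depends only on the tree $T$ and the kneading sequences.

\subsection{Congruences}
A \emph{congruence} is a closed equivalence relation $\approx$ on $\Si$ such
that, for all letters $i,i'$ and all $a,b\in\Si$,
\begin{equation}\tag{K}
ia\approx i'b\iff a\approx b\text{ and }a\approx\ka_j\text{ for all }j\in[i,i'].
\end{equation}

The classes of a congruence are products. Indeed, fix $a$ and put
$S_n=\{i: i\tau^{n+1}(a)\approx\tau^n(a)\}$. By (K), the class of $a$ is the
product of $S_0$ and the class of $\tau(a)$. Iterating, we see that it is a
dense subset of $S_0\times S_1\times\cdots$. Being closed, it equals this
product. In particular, $\tau$ maps classes onto classes.

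By Lemma~\ref{l-W}(3), each $C(a)$ lies in one $\asymp$-class. Write
$a\approx_\Ta b$ if $C(a)$ and $C(b)$ lie in the same $\asymp$-class.

\begin{lem}\label{l-con}
The relation $\approx_\Ta$ is the finest congruence.
\end{lem}

\begin{proof}
It is closed by compactness. It satisfies (K) because $\asymp$ satisfies (R$'$)
and $v_j\in C(\ka_j)$.

Let $\approx$ be any congruence. We claim that every itinerary $a$ of a point
$x$ is equivalent to $\iota^+(x)$. Put $a^{(n)}=(a|n)\,\iota^+(\si^n(x))$. The
sequences $a^{(n)}$ and $a^{(n+1)}$ can differ only in position $n$. If they
do, then $\si^n(x)$ lies in some $\Ta_j$, both letters in this position belong
to $E_j$, and they are followed by $\ka_j$. So $a^{(n)}\approx a^{(n+1)}$ by
(K). Since $a^{(0)}=\iota^+(x)$ and $a^{(n)}\to a$, the claim follows.

Hence we may define $x\sim y$ to mean that the itineraries of $x$ and $y$ are
$\approx$-equivalent. This relation is closed by compactness, it satisfies
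(R$'$), and each $C(a)$ lies in one of its classes. By Lemma~\ref{l-iso},
$x\asymp y$ implies $x\sim y$. Thus $a\approx_\Ta b$ implies $a\approx b$.
\end{proof}

\subsection{Merging and Absorption}
A \emph{box} is a set $B=B_0\times B_1\times\cdots\subset\Si$ whose
\emph{factors} $B_n$ form a periodic sequence of non-empty sets of letters. The
shift acts bijectively on boxes. Boxes $B$ and $B'$ meet exactly when
$B_n\cap B'_n\ne\0$ for all $n$, and hence exactly when $\tau(B)$ and
$\tau(B')$ meet.

A \emph{system} is a finite set of boxes permuted by $\tau$. The \emph{initial
system} consists of the one-point boxes $\{\tau^n(\ka_j)\}$, where $n\ge0$ and
$\ka_j$ is periodic; it may be empty. We change it by the following two moves
for as long as possible.

\smallskip

\noindent\textbf{Merging.} Suppose that the boxes are not pairwise disjoint.
Put two boxes in one group if they are joined by a chain of boxes of the system
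in which neighbors meet. Replace each group by the box whose $n$-th factor is
the union of the $n$-th factors of the boxes in the group.

\smallskip

\noindent\textbf{Absorption.} Suppose that the boxes are pairwise disjoint, and
that a box $B$ of the system and an index $j$ satisfy
\[
\ka_j\in\tau(B),\qquad E_j\cap B_0\ne\0,\qquad E_j\not\subset B_0 .
\]
Let $p$ be the least period of $B$. Form a box $B'$ by adding $E_j$ to every
factor $B_n$ with $p\mid n$, and replace the shifts of $B$ by the shifts of
$B'$. We say that $j$ has been \emph{absorbed}.

\begin{lem}\label{l-mov}
At every stage, each box $B$ of the system has the following properties.
\begin{enumerate}
\item If $i,i'\in B_0$ and $j\in[i,i']$, then $j$ has been absorbed,
$E_j\subset B_0$, and $\ka_j\in\tau(B)$.
\item $B$ lies in one $\approx_\Ta$-class.
\end{enumerate}
Each index is absorbed at most once. The process stops after at most $m+N$
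moves, where $N$ is the number of initial boxes.
\end{lem}

\begin{proof}
Both properties hold initially. Under either move, a new factor is the union of
a family of old factors, and possibly the set $E_j$ being absorbed, which is
connected by non-empty intersections. So (1) persists by \eqref{path}, since
$[i,i']=\{j\}$ for distinct $i,i'\in E_j$.

The boxes of one group lie in one $\approx_\Ta$-class. This class is a product,
so it contains the merged box. Now let $j$ be absorbed by $B$, and let
$S=\prod S_n$ be the class containing $B$. The class $\tau^p(S)$ also contains
$B$, so $S_{n+p}=S_n$. For $i\in E_j\cap B_0$ we have $i\ka_j\in B$, and
$i'\ka_j\approx_\Ta i\ka_j$ for all $i'\in E_j$. Hence $E_j\subset S_0$ and
$B'\subset S$. This proves (2).

Suppose that $j$ has been absorbed. At each later stage some box $B^*$ has
$E_j\subset B^*_0$, and then $\ka_j\in\tau(B^*)$ by (1). If the boxes are
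disjoint, $B^*$ is the only box whose shift contains $\ka_j$, so $j$ cannot be
absorbed again. Finally, merging decreases the number of boxes and absorption
does not increase it.
\end{proof}

Consider a \emph{final} system, that is, one at which the process stops. Call
the following pairs of sequences \emph{elementary}, where $w$ is any word:
\begin{itemize}
\item $(wi\ka_j,\ wi'\ka_j)$, where $i,i'\in E_j$;
\item $(wa,\ wb)$, where $a$ and $b$ lie in one box of the final system.
\end{itemize}
The main point is that passing to limits produces no further identifications.

\begin{thm}\label{t-gen}
The equivalence relation generated by the elementary pairs is $\approx_\Ta$.
The boxes of the final system are the $\approx_\Ta$-classes of the shifts of
the periodic kneading sequences. In particular, the final system does not
depend on the order of the moves.
\end{thm}

\begin{proof}
Denote the generated relation by $\approx$. By (K) and Lemma~\ref{l-mov}(2), it
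is contained in $\approx_\Ta$. We show that it is a congruence.

\textbf{Step 1.} \emph{Each box $B$ of the final system is a $\approx$-class.}
We check that no elementary pair leaves $B$. Let $|w|=n$. If $wi\ka_j\in B$ and
$i\in E_j$, then $E_j$ meets $B_n$ and $\ka_j\in\tau^{n+1}(B)$. Since
$\tau^n(B)$ cannot absorb $j$, we have $E_j\subset B_n$, and $wi'\ka_j\in B$
for all $i'\in E_j$. If $wa\in B$ and $a,b$ lie in a box $B'$ of the system,
then $\tau^n(B)=B'$ because the boxes are disjoint. So $wb\in B$.

\textbf{Step 2.} \emph{The relation $\approx$ satisfies {\rm(K)}.} Clearly,
$a\approx b$ implies $ia\approx ib$. If the right side of (K) holds and
$i\ne i'$, then following the path from $L_i$ to $L_{i'}$ we get
\[
ia\approx i\ka_{j_1}\approx i_1\ka_{j_1}\approx i_1\ka_{j_2}\approx\dots
\approx i'\ka_{j_r}\approx i'b.
\]
Conversely, by \eqref{path} the right side of (K) defines an equivalence
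relation between the sequences $ia$ and $i'b$. So it is enough to check it on
elementary pairs. This is clear if $w$ is non-empty or the pair is of the first
kind. In the remaining case it follows from Lemma~\ref{l-mov}(1).

\textbf{Step 3.} \emph{Each $\approx$-class is closed.} By (K), the class of
$a$ is the product of a set of letters and the class of $\tau(a)$. So it
suffices to find $n$ such that the class of $\tau^n(a)$ is closed. If some
$\tau^n(a)$ lies in a box of the system, use Step 1. Otherwise the orbit of $a$
contains no periodic kneading sequence, and it passes through each non-periodic
one at most once. Then for large $n$ the sequence $\tau^n(a)$ belongs to no
elementary pair, and its class is a point.

\textbf{Step 4.} \emph{The relation $\approx$ is closed.} Let $a^k\approx b^k$,
$a^k\to a$ and $b^k\to b\ne a$. Let $n$ be the first position with
$a_n\ne b_n$. For large $k$ we have $a^k_n=a_n$ and $b^k_n=b_n$. By (K),
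\[
\tau^{n+1}(a^k)\approx\tau^{n+1}(b^k)\approx\ka_j
\]
for all $j$ in the non-empty set $[a_n,b_n]$. By Step 3 the same relations hold
for $a$ and $b$. Now (K) gives $\tau^n(a)\approx\tau^n(b)$, and so
$a\approx b$.

Thus $\approx$ is a congruence, and it equals $\approx_\Ta$ by
Lemma~\ref{l-con}. Every initial box lies in a final box, and every final box
contains an initial one. So the remaining claims follow from Step 1.
\end{proof}

\subsection{The Criterion}

\begin{dfn}\label{d-col}
A critical portrait is \emph{collapsible} if its final system consists of the
single box $\Si$.
\end{dfn}

\begin{thm}[Test for Degeneracy]\label{t-main}
A critical portrait is degenerate if and only if it is collapsible and not of
Siegel type.
\end{thm}

\begin{proof}
By Theorem~\ref{t-fin}, it suffices to show that $\approx_\Ta$ has only one
class exactly when $\Ta$ is collapsible. If the final system is non-empty, this
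holds because its boxes are classes. If it is empty, then $\Ta$ is not
collapsible. In that case Theorem~\ref{t-gen} shows that equivalent sequences
differ in only finitely many positions, so there is more than one class.
\end{proof}

If $\Ta$ is not of Siegel type, we have also found its finest lamination:
$x\sim_\Ta y$ exactly when the itineraries of $x$ and $y$ are joined by a
finite chain of elementary pairs.

\begin{exa}
Let $d=2$, $\Ta_1=\{\theta,\theta+\frac12\}$ and $L_0=[\theta,\theta+\frac12]$.
Write $*$ for the factor $\{0,1\}$.

For $\theta=\frac15$ we have $\ka_1=(0100)^\infty$, and absorption gives the
four shifts of $({*}010)^\infty$. They merge into $({*}0)^\infty$ and
$(0{*})^\infty$, and these merge into $\Si$. So the portrait is degenerate. For
$\theta=\frac3{14}$ we have $\ka_1=(011)^\infty$. Absorption gives the three
shifts of $({*}01)^\infty$, which are disjoint, so the portrait is
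non-degenerate.

If $L_0$ contains a rotational set with irrational rotation number, then this
set contains $\theta$ \cite{bs}, and $\ka_1=0^\infty$. This portrait is
collapsible but of Siegel type. So neither condition in Theorem~\ref{t-main}
can be dropped.

For $d=3$, different critical orbits can interact. Let $\Ta_1=\{0,\frac13\}$,
$\Ta_2=\{\frac12,\frac56\}$, $L_0=[0,\frac13]$ and $L_1=[\frac12,\frac56]$.
Then $\ka_1=0^\infty$ and $\ka_2=1^\infty$. Two absorptions give $\{0,2\}^\N$
and $\{1,2\}^\N$, which merge into $\Si$. So this portrait is degenerate.
\end{exa}

The order of absorption restricts all the critical values, whether or not they
are periodic.

\begin{cor}\label{c-ord}
Let $\Ta$ be degenerate. Its critical sets can be numbered so that each $\ka_j$
lies in a box all of whose factors have at most
\[
k_j=1+\sum_{l<j}(|\Ta_l|-1)
\]
letters. In particular, no critical value of $\Ta$ has a dense orbit.
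\end{cor}

\begin{proof}
The final box is $\Si$, so every index is absorbed by Lemma~\ref{l-mov}(1).
Number the critical sets in the order of absorption. Just before $j$ is
absorbed, $\ka_j$ lies in a box of the system. Let $S$ be a factor of this box,
and consider the subtree of $T$ spanned by the sectors $L_i$, $i\in S$. By
Lemma~\ref{l-mov}(1), each critical set $\Ta_l$ in this subtree has $l<j$ and
$E_l\subset S$. Counting vertices and edges gives $|S|=1+\sum(|E_l|-1)$, the
sum being over these $l$. Hence $|S|\le k_j$.

Since $k_j\le d-1$, the first factor of the box omits a letter $i$. If the box
has period $p$, then the word $i^p$ does not occur in $\ka_j$. So the orbit of
$v_j$ avoids the interior of $C(i^p)$, which is non-empty by Lemma~\ref{l-cyl}.
\end{proof}

Finally, consider any family of pairwise non-crossing \emph{critical chords},
that is, chords whose endpoints have the same image. Grouping concatenated
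chords, we obtain pairwise unlinked sets $\Ta_j$, each mapped to a point. Each
sector has length at least $1/d$, so $\sum(|\Ta_j|-1)\le d-1$.
Theorem~\ref{t-main} covers the case of equality, and the next corollary covers
the rest.

\begin{cor}\label{c-part}
If $\sum(|\Ta_j|-1)<d-1$, then there is a non-degenerate invariant lamination
in which each $\Ta_j$ lies in one class.
\end{cor}

\begin{proof}
Choose an angle $v$ with a dense orbit, different from all the points
$\si(\Ta_j)$. A sector of length $k/d$ contains exactly $k$ preimages of $v$,
all in its interior. Whenever $k\ge2$, add these preimages as a new critical
set. At least one set is added, and the result is a critical portrait. It is
non-degenerate by Corollary~\ref{c-ord}.
\end{proof}

\section{Dimension of the Degenerate Set}\label{dim}

The critical sets of a portrait can be rotated independently by small angles.
Thus the portraits of degree $d$ with $m$ critical sets form an $m$-dimensional
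manifold, $1\le m\le d-1$, with local coordinates $v_1,\dots,v_m$. Hausdorff
dimension is computed in these coordinates; countably many charts cover all
portraits.

For the upper bound we pass from words to angles by Lemma~\ref{l-cyl}, as Bruin
and Schleicher do for $d=2$ \cite{brs}. For $d=3$, the portraits used in the
lower bound are related to the invariant quadratic gaps of \cite{bopt}.

\begin{thm}\label{t-dim}
The set of degenerate critical portraits of degree $d$ has Hausdorff dimension
$\delta_d=\log((d-1)!)/\log d$.
\end{thm}

\begin{proof}
\textbf{Upper bound.} Fix a chart $U$ in which the sectors and the critical
sets are labelled continuously. Let $B^1,\dots,B^m$ be boxes such that the
factors of $B^j$ have at most $k_j$ letters, where the $k_j$ are distinct
integers in $[1,d-1]$. Put
\[
Y=\{\Ta\in U:\ \ka_j(\Ta)\in B^j\text{ for all }j\}.
\]
By Corollary~\ref{c-ord}, countably many such sets cover the degenerate
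portraits in $U$. So it suffices to prove that $\dim_HY\le\delta_d$.

Let $N$ be a multiple of the periods of all the $B^j$. Let $X_j(\Ta)$ be the
union of the sets $C(w)$, taken for the portrait $\Ta$, over all words
$w\in B^j_0\times\dots\times B^j_{N-1}$. If $\Ta\in Y$, then the $\si^N$-orbit
of $v_j$ lies in $X_j(\Ta)$.

Fix $\Ta^*\in U$. By Lemma~\ref{l-cyl}, $X_j(\Ta^*)$ is a union of at most
$dNk_j^N$ arcs or points, each of length at most $d^{-N}$. So its open
$d^{-N}$-neighborhood meets at most $4dNk_j^N$ of the intervals
$[ld^{-N},(l+1)d^{-N})$, $0\le l<d^N$. The condition $x\in X_j(\Ta)$ is closed
in $(\Ta,x)$. Hence $X_j(\Ta)$ lies in this neighborhood for all $j$ and all
$\Ta$ in some open set $U'\ni\Ta^*$.

Thus, for $\Ta\in Y\cap U'$, all digits of $v_j$ in base $d^N$ belong to a
fixed set of at most $4dNk_j^N$ digits. For every $n$ we can therefore cover
$Y\cap U'$ by at most $\prod_j(4dNk_j^N)^n$ cubes of side $d^{-Nn}$. Since
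$\prod_jk_j\le(d-1)!$, we get
\[
\dim_H(Y\cap U')\le\delta_d+\frac{m\log(4dN)}{N\log d}.
\]
Countably many sets $U'$ cover $U$, so the same bound holds for $Y$. Now let
$N\to\infty$.

\textbf{Lower bound.} As $\delta_2=0$, assume that $d\ge3$. Fix $M\ge3$. It is
convenient to number the critical sets from $0$ to $d-2$. Put $v_0=0$. For
$1\le j\le d-2$, put
\[
D_j=\{0,\dots,j-1\}\cup\{d-1\},
\]
and choose any $v_j\in(0,1)$ whose expansion in base $d$ is built as follows.
It begins with $M+d-j$ zeros and continues with blocks of length $M$. Each
block consists of the digit $d-1$, the digit $0$, and $M-2$ arbitrary digits
from $D_j$. Then
\[
0=v_0<v_1<\dots<v_{d-2}<d^{-M}.
\]
So the arcs
\[
L_j=\Bigl[\frac{j+v_j}{d},\frac{j+1+v_j}{d}\Bigr],\qquad 0\le j\le d-2,
\]
are pairwise disjoint, and their pairs of endpoints $\Ta_j$ form a critical
portrait with critical values $v_j$. The remaining sector $L_{d-1}$ contains
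$[(d-1+v_{d-2})/d,\,1]$, and $E_j=\{j,d-1\}$.

We claim that $\ka_j$ is the sequence of digits of $v_j$. Write a point of the
orbit of $v_j$ as $x=(i+y)/d$, where $i$ is its first digit and $y\in[0,1)$. If
$i=0$, then $x\in[0,1/d)$, and $\iota^+(x)$ begins with $0$. If $i\ne0$, then
one of the next $M$ digits is $d-1$. Hence $y\ge d^{-M}$, and $x$ lies in the
interior of $L_i$. This proves the claim. In particular, $\ka_j$ is eventually
periodic only when $v_j$ is rational, so the portrait is not of Siegel type.

For $j\ge1$ the word $0^M$ occurs in $\ka_j$ only within the initial run of
zeros. So $\ka_0=0^\infty$ is the only periodic kneading sequence. Therefore
the system always consists of one box $S^\N$, with $0\in S$. Suppose that
$S\ne\A$, and let $j$ be the least index with $E_j\not\subset S$. If $j=0$, it
can be absorbed. If $j\ge1$, then $D_j=E_0\cup\dots\cup E_{j-1}\subset S$. So
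$\ka_j\in S^\N$ and $d-1\in E_j\cap S$, and again $j$ can be absorbed. Thus the
portrait is collapsible, and it is degenerate by Theorem~\ref{t-main}.

We have $\prod_{j=1}^{d-2}|D_j|=(d-1)!$. After rescaling the coordinates to
remove the initial zeros, the set of all our vectors $(v_1,\dots,v_{d-2})$ is
self-similar. It is generated by $((d-1)!)^{M-2}$ homotheties of ratio
$d^{-M}$, which map the unit cube to distinct cubes of the $d^{-M}$-grid. Its
Hausdorff dimension is therefore $(1-2/M)\delta_d$. Letting $M\to\infty$
completes the proof.
\end{proof}

Theorems~\ref{t-main}, \ref{t-ent} and \ref{t-dim} are the three parts of the
Main Theorem.

\end{document}
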